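\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqt}{\F_{q^t}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}{{\hat{\sigma}}}
\newcommand{\htau}{{\hat{\tau}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\Gal}{Gal}

\title{On the centers projecting a subgeometry onto a linear set of pseudoregulus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csajb\'ok and Zanella \cite{CsZa} characterized the $(t-3)$-subspaces of $\PG(t-1,q^t)$, $q>2$,
from which a $q$-order canonical subgeometry is projected onto a scattered linear set of
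pseudoregulus type. Their proof depends on a theorem of Carlitz and McConnel.
This note gives a short, self-contained proof of the whole characterization.
The theorem of Carlitz and McConnel is replaced by the inspection of one coefficient in one identity,
and the rest is linear algebra in a simplex.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and $t\ge3$. Put $G=\Gal(\Fqt/\Fq)$ and $\theta=1+q+\cdots+q^{t-1}$,
so that $N(x)=x^\theta$ is the norm from $\Fqt$ to $\Fq$.
The point defined by a vector $v$ is written $\la v\ra$, and angle brackets also denote projective span.

A \emph{$q$-order canonical subgeometry} of $\PG(t-1,q^t)$ is a set $\Sigma$ which, in suitable
coordinates, consists of the points $\la u\ra$ with $0\neq u\in\Fq^t$.
If a $(t-3)$-subspace $\Gamma$ meets neither $\Sigma$ nor the line $\ell_0$, then the projection
\[
  p_{\Gamma,\ell_0}(\Sigma)=\{\la\Gamma,P\ra\cap\ell_0\mid P\in\Sigma\}
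\]
is an $\Fq$-linear set of rank $t$ \cite{LuPo}. It is \emph{scattered} when it has $\theta$ points.

\begin{definition}[\cite{LuMaPoTr,DoDu}]\label{d:pseudo}
A subset $\Lb$ of a line over $\Fqt$ is a \emph{linear set of pseudoregulus type} if, in some
homogeneous coordinates on that line, it equals
\[
  \Lb_0=\{\la(x,x^q)\ra\mid x\in\Fqt^*\}.
\]
For any such coordinates, $\la(1,0)\ra$ and $\la(0,1)\ra$ are called \emph{transversal points} of $\Lb$.
\end{definition}

In \cite[Theorem 2.3]{CsZa} Csajb\'ok and Zanella determined, for $q>2$, the centers $\Gamma$ for which
$p_{\Gamma,\ell_0}(\Sigma)$ is of pseudoregulus type. The difficult step is to show that a certain
norm-preserving $\Fq$-linear map is a monomial. They deduce this from the theorem of Carlitz \cite{Ca} and
McConnel \cite{MC} on functions whose difference quotients lie in a proper multiplicative subgroup,
and so does the later paper \cite{CsMaPo}.
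Shorter proofs of that theorem are due to Bruen and Levinger \cite{BrLe} and to Lenstra \cite{Le},
who also studies the automorphisms of norm forms; see \cite{WuZh,XiYi} for recent accounts.
Another approach to the step is through Dickson matrices: Pepe \cite{Pe} translates equality of
two linear sets into equality of all corresponding principal minors, and then analyses the matrices with
this property. None of these results is used in the proof below.

Section \ref{s:norm} settles the difficult step (Proposition \ref{p:norm}).
The statement is the $\Fq$-linear case of McConnel's theorem for the norm, and is therefore known.
The proof consists in multiplying the equation $N(f(x))=N(x)$ by $f(x)^{q-1}$, which raises the degree of
one side only. The degree in question is the $q$-ary digit sum of an exponent, a standard tool for
generalized Reed--Muller codes \cite{KaLiPe}. I have not found this use of it in the literature.

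Section \ref{s:center} contains the characterization (Theorem \ref{t:main}).
It is organized around a hyperplane which meets one of its conjugates in $\Gamma$, an idea taken from the
proof in \cite{CsZa}. The uniqueness of the pair of transversal points, which is quoted there from
\cite{LuMaPoTr}, is obtained along the way.

\section{Linear maps preserving the norm}\label{s:norm}

For $i$ modulo $t$, let $x_i$ be the function $x\mapsto x^{q^i}$ on $\Fqt$.
The \emph{degree} of a monomial $x_0^{e_0}\cdots x_{t-1}^{e_{t-1}}$ is $e_0+\cdots+e_{t-1}$.
The monomial is \emph{reduced} if $e_i<q$ for all $i$. Two facts are needed.
\begin{enumerate}[(R1)]
\item The reduced monomials are linearly independent over $\Fqt$.
Indeed, they are the functions $x^e$ with $0\le e<q^t$, and a nonzero polynomial of degree less than $q^t$
does not vanish on all of $\Fqt$.
\item A monomial which is not reduced equals, as a function, a reduced monomial of smaller degree.
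This follows by repeatedly replacing $x_i^q$ with $x_{i+1}$.
\end{enumerate}
By (R1), the $q^{t^2}$ linear forms $\sum a_ix_i$, $a_i\in\Fqt$, are distinct functions.
Hence they are all the $\Fq$-linear maps of $\Fqt$ into itself.

\begin{proposition}\label{p:norm}
Let $q>2$, and let $f\colon\Fqt\to\Fqt$ be an $\Fq$-linear map with $N(f(x))=N(x)$ for all $x$.
Then $f(x)=ax^\sigma$ for some $a\in\Fqt^*$ and $\sigma\in G$.
\end{proposition}
\begin{proof}
Write $f=\sum a_ix_i$; clearly $f\neq0$. Multiplying $x_0x_1\cdots x_{t-1}=f\cdot f^q\cdots f^{q^{t-1}}$ by
$f^{q-1}$ gives
\[
  \Big(\sum a_ix_i\Big)^{q-1}x_0x_1\cdots x_{t-1}=f^q\cdot f^q\cdot f^{q^2}\cdots f^{q^{t-1}}.
\]
The left side is a form of degree $t+q-1$ in $x_0,\ldots,x_{t-1}$.
The right side is a product of $t$ maps which are $\Fq$-linear, so it is a form of degree $t$.
For $i\neq j$ the monomial
\[
  x_ix_j^{q-2}\cdot x_0x_1\cdots x_{t-1}
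\]
has degree $t+q-1$, and it is reduced because $q>2$.
By (R2), no other monomial on either side reduces to it.
By (R1), its coefficient on the left side, which is $(q-1)a_ia_j^{q-2}=-a_ia_j^{q-2}$, must be zero.
So only one of the $a_i$ is nonzero.
\end{proof}

\section{The projecting configurations}\label{s:center}

From now on $\Sigma=\{\la u\ra\mid 0\ne u\in\Fq^t\}$.
Each $\sigma\in G$, acting on coordinates, induces a collineation $\hs$ fixing every point of $\Sigma$.
Since $\Sigma$ contains the standard frame, these are all the elements of $\PGaL(t,q^t)$ with this property.
For a linear form $h$ on $\Fqt^t$, let $h^\sigma$ be obtained by applying $\sigma$ to its coefficients.
Thus $h^\sigma(u)=h(u)^\sigma$ for $u\in\Fq^t$, and $\hs$ maps the hyperplane $h=0$ to the hyperplane
$h^\sigma=0$. If $\sigma$ generates $G$, a hyperplane is fixed by $\hs$ exactly when it is spanned by a
hyperplane of $\Sigma$, as one sees by scaling one of its coefficients to $1$.
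Three elementary observations will be used.
\begin{enumerate}[(A)]
\item
If the hyperplane $h=0$ misses $\Sigma$, then $h\colon\Fq^t\to\Fqt$ is injective, hence bijective.
By (R1), the $t$ forms $h^\sigma$, $\sigma\in G$, are then a basis of the space of linear forms.
\item
Let $\Gamma$ and $\ell_0$ be a $(t-3)$-subspace and a line which are disjoint.
The systems of homogeneous coordinates on $\ell_0$ are the restrictions of the pairs of forms $(h,k)$
such that $\Gamma$ has equations $h=k=0$.
In these coordinates, a point $\la u\ra\notin\Gamma$ is projected to $\la(h(u),k(u))\ra$.
\item
For $\sigma\in G$, the endomorphism $x\mapsto x^\sigma/x$ of $\Fqt^*$ takes its values among the $\theta$
elements of norm one, and its kernel consists of the nonzero elements fixed by $\sigma$.
So it takes $\theta$ values if and only if $\sigma$ generates $G$, and in that case
\[
  \{\la(x,x^\sigma)\ra\mid x\in\Fqt^*\}=\{\la(1,y)\ra\mid N(y)=1\}=\Lb_0.
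\]
\end{enumerate}

\begin{theorem}[{\cite[Theorem 2.3]{CsZa}}]\label{t:main}
Let $q>2$ and $t\ge3$. In $\PG(t-1,q^t)$ let $\Sigma$ be a $q$-order canonical subgeometry, $\ell_0$ a line,
and $\Gamma$ a $(t-3)$-subspace disjoint from both. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Lb=p_{\Gamma,\ell_0}(\Sigma)$ is a scattered $\Fq$-linear set of pseudoregulus type.
\item No hyperplane of $\Sigma$ has a span containing $\Gamma$, and $\dim(\Gamma\cap\Gamma^\hs)=t-4$ for some
generator $\hs$ of the pointwise stabilizer of $\Sigma$ in $\PGaL(t,q^t)$.
\item For some generator $\hs$ of that stabilizer and some point $P_\Gamma$, the points
$P_\Gamma,P_\Gamma^\hs,\ldots,P_\Gamma^{\hs^{t-1}}$ span $\PG(t-1,q^t)$, and
\begin{equation}\label{e:Gamma}
  \Gamma=\la P_\Gamma,P_\Gamma^\hs,\ldots,P_\Gamma^{\hs^{t-3}}\ra.
\end{equation}
\end{enumerate}
When these conditions hold,
\begin{enumerate}[(a)]
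\item the generator $\hs$ determines the point $P_\Gamma$ in \eqref{e:Gamma};
\item the transversal points of $\Lb$ are exactly $\ell_0\cap\la\Gamma,P_\Gamma^{\hs^{t-2}}\ra$ and
$\ell_0\cap\la\Gamma,P_\Gamma^{\hs^{t-1}}\ra$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of the three conditions will be shown to be equivalent to the following one.
\begin{itemize}
\item[$(*)$] $\Gamma=H\cap H^\hs$ for a hyperplane $H$ disjoint from $\Sigma$ and a generator $\sigma$ of $G$.
\end{itemize}

(i) $\Rightarrow(*)$.
Take any coordinates $(h,k)$ on $\ell_0$, as in (B), in which $\Lb=\Lb_0$.
By (C), every nonzero $u\in\Fq^t$ satisfies $h(u)\neq0$ and $N(k(u))=N(h(u))$.
So the hyperplane $H\colon h=0$ misses $\Sigma$, and by (A) the rule $f(h(u))=k(u)$, $u\in\Fq^t$, defines a
norm-preserving $\Fq$-linear map $f$ of $\Fqt$.
Proposition \ref{p:norm} gives $f(x)=ax^\sigma$, that is, $k=ah^\sigma$. Hence $\Gamma=H\cap H^\hs$.
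Since $\Lb=\{\la(1,ax^\sigma/x)\ra\mid x\in\Fqt^*\}$ has $\theta$ points, $\sigma$ generates $G$ by (C).
Note that the two transversal points given by these coordinates are $\ell_0\cap H$ and $\ell_0\cap H^\hs$.

$(*)\Rightarrow$ (i).
Let $H$ have equation $h=0$. By (A), (B) and (C), in the coordinates $(h,h^\sigma)$ one has
$\Lb=\{\la(x,x^\sigma)\ra\mid x\in\Fqt^*\}=\Lb_0$, a set of $\theta$ points.

\medskip
In the next three implications $\sigma$ stays the same.

$(*)\Rightarrow$ (iii).
By (A), the hyperplanes $H_i=H^{\hs^i}$, with $i$ modulo $t$, are the faces of a simplex.
Let $P_i$ be the vertex opposite to $H_i$. Then $P_i^\hs=P_{i+1}$ and
$\Gamma=H_0\cap H_1=\la P_2,\ldots,P_{t-1}\ra$. Take $P_\Gamma=P_2$.

(iii) $\Rightarrow$ (ii).
The $t$ conjugates of $P_\Gamma$ are independent, so $\Gamma\cap\Gamma^\hs$ is spanned by the $t-3$ points
$P_\Gamma^{\hs^i}$, $1\le i\le t-3$, and has dimension $t-4$.
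A hyperplane fixed by $\hs$ cannot contain $P_\Gamma$, since it would contain all of its conjugates.

(ii) $\Rightarrow(*)$.
By the dimension condition, $H=\la\Gamma^{\hs^{-1}},\Gamma\ra$ is a hyperplane.
Both $H$ and $H^\hs$ contain $\Gamma$, and $H\neq H^\hs$ by the other condition in (ii).
So $\Gamma=H\cap H^\hs$. A point of $\Sigma$ in $H$ would lie in $H^\hs$, hence in $\Gamma$, which is impossible.

\medskip
(a) Suppose that a point $R$ in place of $P_\Gamma$ satisfies \eqref{e:Gamma} for a generator $\hs$.
The span of the conjugates of $R$ contains all conjugates of $\Gamma$, so it is the whole space by (iii).
Thus (iii), and therefore $(*)$, holds for this $\hs$. Fix $H$ as in $(*)$ and define $H_i$, $P_i$ as above.
For $0\le i\le t-3$ one has $R\in\Gamma^{\hs^{-i}}=H_{-i}\cap H_{1-i}$.
So $R$ lies on every $H_j$ with $j\neq2$, and $R=P_2$.

(b) By (a), $\la\Gamma,P_\Gamma^{\hs^{t-2}}\ra=\la\Gamma,P_0\ra=H_1$ and
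$\la\Gamma,P_\Gamma^{\hs^{t-1}}\ra=\la\Gamma,P_1\ra=H_0$.
By the note ending the first implication, it suffices to prove that any pair $(K,\tau)$ as in $(*)$
satisfies $\{K,K^\htau\}=\{H_0,H_1\}$.
Let $H$ have equation $h=0$, put $h_i=h^{\sigma^i}$, and write $\tau=\sigma^s$, where $s\not\equiv0\pmod t$.
As $K\supset\Gamma$, it has an equation $bh_0+ch_1=0$. Then $K^\htau$ has equation
\[
  b^\tau h_s+c^\tau h_{s+1}=0,
\]
and this form is also a combination of $h_0$ and $h_1$.
The $h_i$ are a basis, so $b\neq0$ forces $s\equiv1$, and $c\ne0$ forces $s\equiv-1\pmod t$.
Since $t\geq3$, these cannot both occur. Hence $(K,\tau)$ is $(H_0,\sigma)$ or $(H_1,\sigma^{-1})$, as required.
\end{proof}

\begin{remark}
The hypothesis $q>2$ was used only through Proposition \ref{p:norm}, which fails for $q=2$ because then
every invertible linear map preserves the norm. In that case, however, {\rm(i)} implies that $f$ permutes
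$\F_{2^t}$ and $f(x)/x$ permutes $\F_{2^t}^*$. An additive map with these two properties is known to be
$ax^{2^s}$ with $\gcd(s,t)=1$ {\rm\cite{Pa,Ho}}. With this result in place of Proposition \ref{p:norm},
the same proof gives Theorem \ref{t:main} for $q=2$ as well.
\end{remark}

\end{document}
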